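\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\co{\colon\thinspace}
\def\ep{\epsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\M{\mathbb{M}}
\def\cC{\mathcal{C}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}
\title{A short proof of the isometry theorem for filtered cospans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Usher's theorem that the interleaving distance between two filtered cospans equals the bottleneck distance between their persistence diagrams. A cospan is unrolled into a single filtered chain complex whose barcode is the diagram of the cospan. Stability is then read off from the fact that two filtrations of a vector space have a common orthogonal basis. The argument needs no interpolation, no combinatorial matching theorem, and no case analysis of indecomposables. It applies to all admissible cospans, rather than only those of finite type, and it converts $\ep$-interleavings into $\ep$-matchings and back with the same value of $\ep$.
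\end{abstract}

\maketitle

\section{Introduction}

In one-parameter persistence, the isometry theorem says that two persistence modules are as far apart algebraically as their barcodes are combinatorially. Its harder half, algebraic stability, grew out of \cite{CEH07} and was first proved in \cite{CCGGO}. There are now proofs by interpolation \cite{CDGO}, \cite{BjL}, by induced matchings \cite{BL}, by Hall's marriage theorem \cite{Bj}, and by matrix reduction \cite{Moy}.

Interlevel persistence \cite{CDM} studies the preimages of all intervals under a function. Bauer, Botnan and Fluhr \cite{BBF24}, \cite{BBF21} package it as a persistence module over a strip $\M\subset\R^2$, with a persistence diagram lying in that strip. Usher \cite{U25} introduced filtered cospans as chain-level models for such modules, in a generality that accommodates Morse functions on cobordisms. He associates to a suitable cospan $\cC$ a diagram $\mathcal{D}(\cC)$ in $\M\setminus\partial\M$, and proves in \cite[Theorem 1.10]{U25} that the interleaving and bottleneck distances agree for cospans of finite type. That proof decomposes cospans into eight kinds of summands and computes the module of each. It then combines a local stability estimate, an interpolation through mapping cylinders, and a Schr\"oder--Bernstein argument.

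Here we replace all of these steps by a direct argument, which also proves somewhat more. The terminology is recalled in Sections \ref{basics} and \ref{strip}.

\begin{theorem}\label{main}
Let $\cC$ and $\cC'$ be $\Lambda$-bounded filtered cospans, each isomorphic to an admissible one. For every $\ep\geq0$, the cospans $\cC$ and $\cC'$ are $\ep$-interleaved if and only if there is an $\ep$-matching between $\mathcal{D}(\cC)$ and $\mathcal{D}(\cC')$ relative to $\partial\M$. Consequently
\[ d_{B,\mathcal{T}_{\M}^{\varphi}}^{\M,\partial\M}\big(\mathcal{D}(\cC),\mathcal{D}(\cC')\big)=d_{\mathrm{int}}^{\mathcal{T}^{\varphi}}(\cC,\cC'). \]
In particular this holds if $\cC$ and $\cC'$ are of finite type.
\end{theorem}

The last sentence is Usher's theorem. The extension to admissible cospans confirms the expectation in \cite{U25} that the finite-type hypothesis can be relaxed. The proof rests on two observations.
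\begin{itemize}
\item[(i)] The three complexes of a cospan fit together into one filtered complex, and $\mathcal{D}(\cC)$ records the relative position of two filtrations on its cycles, by birth and by death.
\item[(ii)] The relative position of two filtrations is stable, because they can be changed one at a time.
\end{itemize}

\subsection{Cospans and their interleavings}\label{basics}

Fix a field $\kappa$, a number $\Lambda>0$, and an increasing homeomorphism $\varphi\co[-\infty,\infty]\to[-\Lambda,\Lambda]$. Chain complexes are $\Z$-graded over $\kappa$ and may be infinite-dimensional. The cone of $\psi\co A\to B$ has $\Cone(\psi)_k=A_{k-1}\oplus B_k$ and $\partial(a,b)=(-\partial a,\psi a+\partial b)$.

\begin{dfn}
A \textbf{filtered cospan} $\cC$ is a diagram of chain maps
\[ C_{\uparrow}\xrightarrow{\ \psi_{\uparrow}\ }D\xleftarrow{\ \psi^{\downarrow}\ }C^{\downarrow} \]
together with real-valued functions $\ell_{\uparrow}$ on $C_{\uparrow}\setminus\{0\}$ and $\ell^{\downarrow}$ on $C^{\downarrow}\setminus\{0\}$, such that all of the sets $C_{\uparrow}^{\leq t}=\{\ell_{\uparrow}\leq t\}\cup\{0\}$ and $C^{\downarrow}_{\geq t}=\{\ell^{\downarrow}\geq t\}\cup\{0\}$ are subcomplexes. It is $\Lambda$-\textbf{bounded} if both functions take values in $(-\Lambda,\Lambda)$. It is \textbf{admissible} if $\ell_{\uparrow}$ and $-\ell^{\downarrow}$ have well-ordered images in each degree. It is of \textbf{finite type} if it is isomorphic to a cospan with $C_{\uparrow}$ and $C^{\downarrow}$ finite-dimensional; such a cospan takes finitely many filtration values and so is admissible.
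\end{dfn}

To describe morphisms, let $\Tot(\cC)=\Cone(-\psi^{\downarrow}+\psi_{\uparrow}\co C^{\downarrow}\oplus C_{\uparrow}\to D)$. Call a homogeneous linear map $\Tot(\cC)\to\Tot(\cC')$ \textbf{triangular} if it has the form
\[ (v,u,e)\mapsto(\alpha^{\downarrow}v,\ \alpha_{\uparrow}u,\ -K^{\downarrow}v+K_{\uparrow}u+\alpha e) \]
with $\alpha^{\downarrow}$ and $\alpha_{\uparrow}$ preserving the filtrations. Morphisms $\cC\to\cC'$ are triangular chain maps modulo triangular homotopies. This is the category $\mathsf{HCO}(\kappa)$ of \cite[Section 2]{U25}, where such a map is recorded as the quintuple of its entries.

For $\ep\in\R$ put $\rho_{\ep}(t)=\varphi(\varphi^{-1}(t)+\ep)$. For $\ep\geq 0$, the cospan $\mathcal{T}_{\ep}\cC$ is obtained from a $\Lambda$-bounded cospan $\cC$ by replacing $\ell_{\uparrow}$ with $\rho_{-\ep}\circ\ell_{\uparrow}$ and $\ell^{\downarrow}$ with $\rho_{\ep}\circ\ell^{\downarrow}$. An $\ep$-\textbf{interleaving} is a pair of morphisms $\cC\to\mathcal{T}_{\ep}\cC'$ and $\cC'\to\mathcal{T}_{\ep}\cC$ whose composites $\cC\to\mathcal{T}_{2\ep}\cC$ and $\cC'\to\mathcal{T}_{2\ep}\cC'$ are represented by identity maps. The distance $d_{\mathrm{int}}^{\mathcal{T}^{\varphi}}$ is the infimum of the $\ep$ for which one exists.

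We will combine the upward and downward translations into one flow on $\R$:
\[ \sigma_{\ep}(t)=\begin{cases}\rho_{\ep}(t)&\text{if }-\Lambda\leq t\leq\Lambda,\\ 2\Lambda-\rho_{-\ep}(2\Lambda-t)&\text{if }\Lambda\leq t\leq3\Lambda,\end{cases}\qquad \sigma_{\ep}(t+4\Lambda)=\sigma_{\ep}(t)+4\Lambda. \]
Each $\sigma_{\ep}$ is an increasing bijection fixing the odd multiples of $\Lambda$. Moreover $\sigma_{\ep}\sigma_{\ep'}=\sigma_{\ep+\ep'}$, and $\sigma_{\ep}(t)$ is continuous and nondecreasing in $\ep$.

\begin{dfn}
Real numbers $s,t$ are $\ep$-\textbf{close} if $s\leq\sigma_{\ep}(t)$ and $t\leq\sigma_{\ep}(s)$. Two points of $\R^2$ are $\ep$-close if this holds in each coordinate, and two functions are $\ep$-close if it holds pointwise. An $\ep$-\textbf{matching} between multisets $P,P'$ in $\R^2$ \textbf{relative to} $\Gamma\subset\R^2$ is a bijection between submultisets of $P$ and $P'$ that pairs $\ep$-close points, such that each unpaired point is $\ep$-close to a point of $\Gamma$.
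\end{dfn}

\subsection{Organization of the paper, and relation to earlier work}

Section \ref{pairs} contains the linear algebra behind (ii). Common bases for two flags are classical, and their use to describe barcodes appears in work of Henselman and Ghrist \cite{HG}. We borrow the language of orthogonality and the well-ordering hypothesis from \cite{UZ} and \cite{U25}. Moving one endpoint of each bar at a time is an idea of Bauer and Lesnick \cite{BL}, who implement it by factoring a morphism through its image.

Sections \ref{complexes} and \ref{diagram} establish (i). The filtered complex is the one underlying extended persistence \cite{CEH09}, except that $\psi_{\uparrow}$ and $\psi^{\downarrow}$ need not be quasi-isomorphisms, and its normal form is that of Barannikov \cite{Bar}. Relations between extended and interlevel persistence go back to \cite{CDM}. For categorical versions see \cite{HIY}, \cite{BF} and the survey \cite[Section 4]{BBS}.

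Section \ref{stability} proves the theorem. Its main step, Proposition \ref{stab}, is a form of algebraic stability. The proof places both barcodes on one vector space, adapting Lesnick's description of interleavings by presentations \cite[Section 4]{Les}. Bjerkevik and Lesnick \cite{BjL} proceed from that description by interpolation; Lemma \ref{move} makes this unnecessary and requires no bound on dimensions.

None of the results just mentioned is assumed below. From \cite{U25} we take only the constructions needed to state the theorem, including the functor $H_0\circ\mathcal{F}$ by which $\mathcal{D}(\cC)$ is defined.

\section{Pairs of filtrations}\label{pairs}

\begin{dfn}
A \textbf{level function} on a vector space $V$ is a function $\ell\co V\to[-\Lambda,3\Lambda]$ with well-ordered image, whose sublevel sets $\{\ell\leq t\}$ for $t\geq-\Lambda$ are subspaces, with $\{\ell\leq-\Lambda\}=\{0\}$. A basis is $\ell$-\textbf{orthogonal} if each sublevel set is spanned by the basis vectors that it contains.
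\end{dfn}

Let $\ell$ and $m$ be level functions on $V$. For $t>-\Lambda$ put
\[ G_t=\{m\leq t\}/\{m<t\},\qquad \bar\ell(g)=\min\{\ell(v)\mid v\in g\}\quad(g\in G_t). \]
Then $\bar\ell$ is a level function on $G_t$, since $\{\bar\ell\leq s\}$ is the image of $\{\ell\leq s,\,m\leq t\}$.

\begin{lemma}\label{common}
Choose an $\bar\ell$-orthogonal basis of each $G_t$, and lift each of its members $g$ to a vector $e\in g$ with $\ell(e)=\bar\ell(g)$. These lifts form a basis of $V$ that is orthogonal for both $\ell$ and $m$. Moreover, such choices are always possible.
\end{lemma}

\begin{proof}
The lifts are linearly independent, as one sees from the terms with largest $m$ in a relation. Let $v\neq0$. The class of $v$ in $G_{m(v)}$ is a combination of chosen elements $g$ with $\bar\ell(g)\leq\ell(v)$. Subtracting the same combination of lifts from $v$ decreases $m$ and does not increase $\ell$. Since $m$ has well-ordered image, repeating this leads to $0$ in finitely many steps. Thus $v$ is a combination of lifts $e$ with $\ell(e)\leq\ell(v)$ and $m(e)\leq m(v)$, which proves the first assertion.

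If $\ell$ is constant on $V\setminus\{0\}$, then every basis of $G_t$ is $\bar\ell$-orthogonal. That case shows that an arbitrary level function has an orthogonal basis. Applying this to $\bar\ell$ gives the second assertion.
\end{proof}

Define $P(\ell,m)$ to be the multiset of points $(\ell(e),m(e))$, where $e$ runs through a basis orthogonal for both functions. It does not depend on the basis, because the multiplicity of $(s,t)$ is the dimension of
\[ \{\ell\leq s,\,m\leq t\}\big/\big(\{\ell<s,\,m\leq t\}+\{\ell\leq s,\,m<t\}\big). \]

\begin{lemma}\label{move}
Let $\ell,\ell',m,m'$ be level functions on $V$, with $\ell$ $\ep$-close to $\ell'$ and $m$ $\ep$-close to $m'$. Then there is a bijection $P(\ell,m)\to P(\ell',m')$ pairing $\ep$-close points.
\end{lemma}

\begin{proof}
On each space $G_t$ formed from $m$, the functions $\bar\ell$ and $\bar\ell'$ are $\ep$-close. Use Lemma \ref{common} to choose a basis of $G_t$ orthogonal for both. By the same lemma, as $g$ runs through these bases, the points $(\bar\ell(g),t)$ enumerate $P(\ell,m)$ and the points $(\bar\ell'(g),t)$ enumerate $P(\ell',m)$. This gives a bijection $P(\ell,m)\to P(\ell',m)$ that fixes second coordinates and takes first coordinates to $\ep$-close ones. Exchanging the roles of the coordinates gives such a bijection $P(\ell',m)\to P(\ell',m')$ fixing first coordinates. Compose the two.
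\end{proof}

\section{From filtered cospans to filtered complexes}\label{complexes}

\subsection{The extended complex}

\begin{lemma}\label{inj}
Every filtered cospan is isomorphic to one with the same filtered complexes $C_{\uparrow},C^{\downarrow}$ in which $\psi_{\uparrow}$ is injective.
\end{lemma}

\begin{proof}
Adding a null-homotopic map $\partial s+s\partial$ to $\psi_{\uparrow}$ does not change the isomorphism class: the map $(v,u,e)\mapsto(v,u,e+su)$ is a triangular isomorphism from the new total complex to the old one. Adding a contractible summand to $D$ does not change it either. So replace $D$ by $D\oplus\Cone(1_{C_{\uparrow}})$, and add to $\psi_{\uparrow}$ the null-homotopic inclusion $C_{\uparrow}\to\Cone(1_{C_{\uparrow}})$.
\end{proof}

Both conditions in Theorem \ref{main} are invariant under isomorphism. We therefore assume from now on that our cospans are $\Lambda$-bounded and admissible,\footnote{An admissible cospan $\mathcal{X}$ isomorphic to a $\Lambda$-bounded cospan $\cC$ may itself be taken $\Lambda$-bounded. Passing to $X_{\uparrow}^{<\Lambda}$ and $X^{\downarrow}_{>-\Lambda}$ is a functor fixing $\cC$, so we may do this first. The subcomplexes $X_{\uparrow}^{\leq-\Lambda}$ and $X^{\downarrow}_{\geq\Lambda}$ have filtered contractions, since their counterparts in $\cC$ vanish. Hence they have complementary subcomplexes, which necessarily split the filtrations. Changing $\psi_{\uparrow}$ and $\psi^{\downarrow}$ by null-homotopic maps as in Lemma \ref{inj}, we make them into a summand isomorphic to zero, and discard it.} and that $\psi_{\uparrow}$ is the inclusion of a subcomplex of $D$.

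\begin{dfn}
The \textbf{extended complex} of $\cC$ is $E=\Cone(-\psi^{\downarrow}\co C^{\downarrow}\to D)$, filtered by the increasing family of subcomplexes
\[ E^t=\begin{cases}C_{\uparrow}^{\leq t}&\text{if }-\Lambda\leq t<\Lambda,\\ \Cone(-\psi^{\downarrow}\co C^{\downarrow}_{\geq2\Lambda-t}\to D)&\text{if }\Lambda\leq t<3\Lambda.\end{cases} \]
\end{dfn}

Thus $E^{-\Lambda}=0$, $\bigcup_{t<\Lambda}E^t=C_{\uparrow}$, $E^{\Lambda}=D$, and $\bigcup_tE^t=E$. By admissibility, $c\mapsto\min\{t\mid c\in E^t\}$ is a level function in each degree. Directly from the definitions,
\begin{equation}\label{tot}
\Tot(\cC)=\Cone(C_{\uparrow}\hookrightarrow E),\qquad E(\mathcal{T}_{\ep}\cC)^t=E(\cC)^{\sigma_{\ep}(t)}.
\end{equation}
Objects associated to a second cospan $\cC'$ will carry primes.

\begin{lemma}\label{transfer}
Write $\sigma=\sigma_{\ep}$. Each of the following statements implies the next.
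\begin{itemize}
\item[(a)] There are chain maps $f\co E\to E'$ and $g\co E'\to E$ taking filtration level $t$ into level $\sigma t$, and homotopies from $gf$ and $fg$ to the identities taking level $t$ into level $\sigma^2t$, for all $t$.
\item[(b)] $\cC$ and $\cC'$ are $\ep$-interleaved.
\item[(c)] There are maps $\phi_t\co H_*(E^t)\to H_*(E'^{\,\sigma t})$ and $\phi'_t\co H_*(E'^{\,t})\to H_*(E^{\sigma t})$ of degree zero, commuting with the maps induced by inclusion, such that $\phi'_{\sigma t}\phi_t$ and $\phi_{\sigma t}\phi'_t$ are induced by inclusion.
\end{itemize}
\end{lemma}

\begin{proof}
A filtration-preserving map $f$ of degree $j$ between extended complexes respects the subcomplexes $C_{\uparrow}$ and $D$, and induces a filtered map on $E/D$. Hence $\hat f(u,c)=((-1)^jfu,fc)$ defines a triangular map on $\Cone(C_{\uparrow}\hookrightarrow E)$. The assignment $f\mapsto\hat f$ is linear, preserves identities and compositions, and sends $\partial f-(-1)^jf\partial$ to $\partial\hat f-(-1)^j\hat f\partial$. By \eqref{tot}, it turns the data in (a) into an $\ep$-interleaving.

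A triangular chain map acts on $E^t$ by $\alpha_{\uparrow}$ if $t<\Lambda$, and by restriction to $E^t\subset\Tot(\cC)$ if $t\geq\Lambda$. The induced maps on homology respect composition and are unchanged by triangular homotopies. They commute with the maps induced by inclusion, since $K_{\uparrow}$ is a homotopy between $\psi'_{\uparrow}\alpha_{\uparrow}$ and $\alpha\psi_{\uparrow}$. By \eqref{tot} again, (b) implies (c).
\end{proof}

\subsection{Direct sum decomposition}

On the space $Z_k$ of degree-$k$ cycles of $E$, define the \textbf{birth} and \textbf{death} functions
\[ \beta(z)=\min\{t\mid z\in E^t\},\qquad \delta(z)=\min\big(\{t\mid z\in\partial E^t\}\cup\{3\Lambda\}\big). \]
These are level functions, with $\beta\leq\delta$ and $\beta<3\Lambda$. So $P(\beta,\delta)$ is a multiset in the triangle
\[ \Delta=\{(b,d)\mid-\Lambda<b\leq d\leq3\Lambda\}. \]
The \textbf{barcode} $\mathcal{B}_k(\cC)$ is the part of $P(\beta,\delta)$ lying off the diagonal.

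In each $Z_k$ choose a basis orthogonal for both $\beta$ and $\delta$. Let $\{z_i\}$ be the union of these bases, and put $b_i=\beta(z_i)$ and $d_i=\delta(z_i)$. Whenever $d_i<3\Lambda$, choose a homogeneous $y_i\in E^{d_i}$ with $\partial y_i=z_i$.

\begin{lemma}\label{normal}
For each $t$, the $z_i$ with $b_i\leq t$ and the $y_i$ with $d_i\leq t$ form a basis of $E^t$. Thus $E$ is the direct sum of the filtered complexes $\langle z_i,y_i\rangle$, where $y_i$ is omitted if $d_i=3\Lambda$.
\end{lemma}

\begin{proof}
Linear independence follows by applying $\partial$ to a relation. If $c\in E^t$ is homogeneous, then $\delta(\partial c)\leq t$, so $\partial c=\sum a_iz_i$ with all $d_i\leq t$. Then $c-\sum a_iy_i$ is a cycle in $E^t$, and hence a combination of the $z_j$ with $b_j\leq t$.
\end{proof}

\section{The barcode and the persistence diagram}\label{diagram}

\subsection{The strip $\M$}\label{strip}

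We recall the definitions of \cite[Sections 6 and 8]{U25}, replacing the coordinates $(x,y)$ used there by $(p,q)=(-2\Lambda-x,y)$. In these coordinates the strip and its glide reflection are
\[ \M=\{(p,q)\mid p\leq q\leq p+4\Lambda\},\qquad T(p,q)=(q,p+4\Lambda), \]
and $\M$ has the product order. The flow of \cite[Section 8.1.2]{U25} becomes $(p,q)\mapsto(\sigma_{\ep}p,\sigma_{\ep}q)$. So two points are at distance at most $\ep$ in the associated metric exactly when they are $\ep$-close, and $d_{B,\mathcal{T}_{\M}^{\varphi}}^{\M,\partial\M}$ is the infimum of the $\ep$ for which there is an $\ep$-matching relative to $\partial\M$.

The triangle $\Omega=\{-\Lambda\leq p\leq q<3\Lambda\}$ is a fundamental domain for $T$. It consists of three regions, denoted $L$, $TS$ and $TA$ in \cite{U25}. For $(p,q)\in\Omega$, the $\M$-indexed module $H_0\circ\mathcal{F}(\cC)$ takes the following value at $T^{-k}(p,q)$:
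\begin{equation}\label{values}
\begin{array}{ll}
H_k\Cone\big(C_{\uparrow}^{\leq p}\hookrightarrow C_{\uparrow}^{\leq q}\big)&\text{on }L=\{q<\Lambda\},\\[3pt]
H_k\Cone\big(-\psi^{\downarrow}+\psi_{\uparrow}\co C^{\downarrow}_{\geq2\Lambda-q}\oplus C_{\uparrow}^{\leq p}\to D\big)&\text{on }TS=\{p<\Lambda\leq q\},\\[3pt]
H_{k-1}\Cone\big(C^{\downarrow}_{\geq2\Lambda-p}\hookrightarrow C^{\downarrow}_{\geq2\Lambda-q}\big)&\text{on }TA=\{\Lambda\leq p\}.
\end{array}
\end{equation}
Within a translate of one region, the structure maps are induced by inclusion. Across an edge between two regions they are induced, in every translate, by
\begin{equation}\label{maps}
\begin{array}{ll}
L\to TS:&(u_1,u_2)\mapsto(0,u_1,\psi_{\uparrow}u_2),\\
TS\to TA:&(v,u,e)\mapsto(0,v),\\
TS\to TL:&(v,u,e)\mapsto(0,u),\\
TA\to T^2S:&(v_1,v_2)\mapsto(-v_1,0,\psi^{\downarrow}v_2).
\end{array}
\end{equation}
These maps generate all structure maps under composition, since comparable points of $\M$ are joined by a monotone staircase in $\M$.

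For $w=(b,d)\in\M\setminus\partial\M$, the \textbf{block} $B^w$ equals $\kappa$ on the rectangle
\[ R(w)=[b,d)\times[d,b+4\Lambda) \]
and $0$ elsewhere, with identity maps inside the rectangle. Note that $R(Tw)=TR(w)$. The \textbf{persistence diagram} $\mathcal{D}(\cC)$ is the multiset such that $H_0\circ\mathcal{F}(\cC)\cong\bigoplus_{w\in\mathcal{D}(\cC)}B^w$. It is unique, because the multiplicity of $w$ is the dimension of the value at $w$ modulo the images from all smaller points. Its existence is part of the next result.

\subsection{Identification of the diagram}

\begin{prop}\label{ident}
$\mathcal{D}(\cC)=\bigsqcup_{k\in\Z}T^{-k-1}\mathcal{B}_k(\cC)$.
\end{prop}

\begin{proof}
The cone of an inclusion is quasi-isomorphic to its cokernel. Hence the three spaces in \eqref{values} are all identified with $H_k(E^q/E^p)$, by the respective maps
\[ (u_1,u_2)\mapsto(0,u_2),\qquad(v,u,e)\mapsto(v,e),\qquad(v_1,v_2)\mapsto(v_2,0). \]
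The first two maps in \eqref{maps}, and the maps within a region, then become $[c]\mapsto[c]$. The last two, which lead from one translate of $\Omega$ to the next, become $[c]\mapsto-[\partial c]$. Indeed, a cycle $(v,u,e)$ satisfies $\partial(v,e)=-(0,u)$ in $E$, and a cycle $(v_1,v_2)$ satisfies $\partial(v_2,0)=(v_1,-\psi^{\downarrow}v_2)$ in $E$.

This description is additive in the filtered complex $E$. By Lemma \ref{normal} it suffices to consider one summand $\langle z,y\rangle$, with $z$ of degree $k$ and with levels $b\leq d$. For this summand, $H_*(E^q/E^p)$ has basis
\[ [y]\ \text{ if }b\leq p<d\leq q,\qquad\qquad -[z]\ \text{ if }p<b\leq q<d, \]
and vanishes at all other points of $\Omega$. If $b=d$ the module is therefore zero. If $b<d$, the first set of points is the part of $R(b,d)$ where $q<3\Lambda$, and $T$ carries the second set onto the rest of $R(b,d)$. As $y$ has degree $k+1$ and $z$ has degree $k$, the module is supported on $T^{-k-1}R(b,d)$. Within this rectangle the generating structure maps send basis vector to basis vector, because $\partial y=z$. So the module is $B^{T^{-k-1}(b,d)}$.
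\end{proof}

\begin{cor}\label{samematch}
There is an $\ep$-matching between $\mathcal{D}(\cC)$ and $\mathcal{D}(\cC')$ relative to $\partial\M$ if and only if, for every $k$, there is an $\ep$-matching between $\mathcal{B}_k(\cC)$ and $\mathcal{B}_k(\cC')$ relative to the diagonal.
\end{cor}

\begin{proof}
The strip is the disjoint union of the sets $T^j\Delta$, and $T$ and $T^{-1}$ preserve both $\partial\M$ and $\ep$-closeness. Since $\sigma_{\ep}$ fixes $-\Lambda$ and $3\Lambda$, a point of $\M$ that is $\ep$-close to a point of $\Delta=\M\cap(-\Lambda,3\Lambda]^2$ itself lies in $\Delta$. Finally, $\Delta\cap\partial\M$ is the diagonal of $\Delta$. Now apply Proposition \ref{ident}.
\end{proof}

\begin{remark}
The eight kinds of elementary summands in \cite{U25} correspond to the eight possible positions of a point $(b,d)\in\mathcal{B}_k$ with respect to $\Lambda$ and $3\Lambda$. In the notation used there, with $\bar t=2\Lambda-t$, the dictionary is:
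\[ \renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
&d<\Lambda&d=\Lambda&\Lambda<d<3\Lambda&d=3\Lambda\\ \hline
b<\Lambda&(\uparrow_b^d)_k&(\uparrow_b^{\infty})_k&(>_b^{\bar d})_k&(\nearrow_b)_k\\
b=\Lambda&&&(\searrow^{\bar d})_k&\square_k\\
b>\Lambda&&&(\downarrow^{\bar b}_{\bar d})_{k-1}&(\downarrow^{\bar b}_{-\infty})_{k-1}
\end{array} \]
We will not need to distinguish among them.
\end{remark}

\section{Interleavings and stability}\label{stability}

Fix $\ep\geq0$ and write $\sigma=\sigma_{\ep}$. Matchings between barcodes are taken relative to the diagonal.

\subsection{Converse stability}

\begin{prop}\label{conv}
If there is an $\ep$-matching between $\mathcal{B}_k(\cC)$ and $\mathcal{B}_k(\cC')$ for every $k$, then statement (a) of Lemma \ref{transfer} holds.
\end{prop}

\begin{proof}
Decompose $E$ and $E'$ as in Lemma \ref{normal}. The number $3\Lambda$ is $\ep$-close only to itself, so two matched summands either both have a generator $y$ or both lack one. Let $f$ and $g$ identify the corresponding generators of matched summands and vanish on all other summands. These are chain maps taking level $t$ into level $\sigma t$.

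The map $1-gf$ is the projection onto the unmatched summands, including those with $b_i=d_i$. For each of these, $(b_i,d_i)$ is $\ep$-close to some $(c,c)$, whence $d_i\leq\sigma c\leq\sigma^2b_i<3\Lambda$. So we may define $hz_i=y_i$ on the unmatched summands, and let $h$ vanish on all other basis vectors. Then $\partial h+h\partial=1-gf$ and $h(E^t)\subset E^{\sigma^2t}$. The same construction applies to $1-fg$.
\end{proof}

\subsection{The stability theorem}

\begin{prop}\label{stab}
If statement (c) of Lemma \ref{transfer} holds, then there is an $\ep$-matching between $\mathcal{B}_k(\cC)$ and $\mathcal{B}_k(\cC')$ for every $k$.
\end{prop}

\begin{proof}
Write $Z=Z_k$ and $Z'=Z'_k$. Define a linear map $f\co Z\to Z'$ by sending each member $z$ of a $\beta$-orthogonal basis to a cycle representing $\phi_{\beta(z)}[z]$. By orthogonality and the naturality of $\phi$, for every $t$ and every $z\in Z\cap E^t$ the cycle $fz$ lies in $E'^{\,\sigma t}$ and represents $\phi_t[z]$. Define $g\co Z'\to Z$ from $\phi'$ in the same way. Then
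\begin{equation}\label{ineq}
\beta'(fz)\leq\sigma\beta(z),\qquad\delta'(fz)\leq\sigma\delta(z),\qquad\delta(z-gfz)\leq\sigma^2\beta(z).
\end{equation}
The second inequality holds because $\phi_t$ sends zero to zero (and is trivial if $\delta(z)=3\Lambda$). The third holds because $\phi'_{\sigma t}\phi_t$ is induced by inclusion. The same inequalities hold with the two cospans exchanged.

Consider the following four level functions of $(z,z')\in Z\oplus Z'$:
\begin{align*}
\ell&=\max\{\beta(z),\,\sigma\beta'(z')\},& m&=\max\{\delta(z+gz'),\,\sigma\beta'(z')\},\\
\ell'&=\max\{\sigma\beta(z),\,\beta'(z')\},& m'&=\max\{\sigma\beta(z),\,\delta'(fz+z')\}.
\end{align*}
Put $\zeta=z+gz'$. Since $\beta(gz')\leq\sigma\beta'(z')$, in the linear coordinates $(\zeta,z')$ we have
\[ \ell=\max\{\beta(\zeta),\,\sigma\beta'(z')\},\qquad m=\max\{\delta(\zeta),\,\sigma\beta'(z')\}. \]
Hence $\ell\leq m$, and $P(\ell,m)=P(\beta,\delta)\sqcup P(\sigma\beta',\sigma\beta')$. Thus $P(\ell,m)$ consists of $\mathcal{B}_k(\cC)$ together with diagonal points. Symmetrically, $P(\ell',m')$ consists of $\mathcal{B}_k(\cC')$ together with diagonal points.

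Clearly $\ell'\leq\sigma\ell$. We also have $m'\leq\sigma m$. Indeed $\sigma\beta(z)\leq\sigma\ell\leq\sigma m$, while the identity $fz+z'=f\zeta+(z'-fgz')$ and \eqref{ineq} give
\[ \delta'(fz+z')\leq\max\{\sigma\delta(\zeta),\,\sigma^2\beta'(z')\}=\sigma m. \]
By symmetry $\ell\leq\sigma\ell'$ and $m\leq\sigma m'$. Lemma \ref{move} now provides a bijection $P(\ell,m)\to P(\ell',m')$ pairing $\ep$-close points. Discarding the pairs that involve a diagonal point leaves the desired $\ep$-matching.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{transfer} and Propositions \ref{stab} and \ref{conv} give the cycle of implications
\[ \text{(a)}\Longrightarrow\text{(b)}\Longrightarrow\text{(c)}\Longrightarrow\text{the barcodes are $\ep$-matched in every degree}\Longrightarrow\text{(a)}. \]
Statement (b) says that $\cC$ and $\cC'$ are $\ep$-interleaved. By Corollary \ref{samematch}, the fourth statement is equivalent to the existence of an $\ep$-matching between $\mathcal{D}(\cC)$ and $\mathcal{D}(\cC')$ relative to $\partial\M$. Taking infima over $\ep$ gives the equality of distances.
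\end{proof}

\end{document}
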